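\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Endomorphism rings of quite free groups]{Endomorphism rings of quite free abelian groups in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Baer's realization problem for $\theta$-free abelian groups, in ZFC, for all $\theta$ with $\aleph_2\le\theta<\aleph_{\omega_1\cdot\omega}$. Their endomorphism rings are exactly the complete Hausdorff rings with a neighbourhood basis of left ideals $I$ such that $R/I$ is a $\theta$-free group. In particular, every ring with $\theta$-free additive group occurs. The case $\theta=\aleph_\omega$ answers a question of G\"obel and Trlifaj, which Asgharzadeh, Golshani and Shelah had answered under an assumption on cardinal arithmetic. By a consistency result of Shelah, the bound $\aleph_{\omega_1\cdot\omega}$ is best possible.

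The black box is used only to predict homomorphisms into a small rigid family of $\aleph_1$-free groups. This produces countably many fully invariant submodules, and these determine the endomorphism ring.
\end{abstract}

\maketitle

\section{Introduction}

Baer's realization problem asks for a description of the endomorphism rings of abelian groups. A group is \emph{$\theta$-free} if its subgroups of cardinality less than $\theta$ are free, and this paper concerns the following form of the problem.
\begin{quote}
\emph{Given an uncountable cardinal $\theta$, which rings are endomorphism rings of $\theta$-free abelian groups?}
\end{quote}

Corner \cite{Cor63} realized all countable reduced torsion-free rings, and in \cite{Cor67} he brought in the finite topology. For arbitrary cotorsion-free rings, with or without a topology, see Dugas and G\"obel \cite{DG84} and Corner and G\"obel \cite{CG}. The latter paper uses Shelah's Black Box, which yields $\aleph_1$-free modules. More freeness is available from diamond principles \cite{DG82}. In ZFC, G\"obel, Herden and Shelah \cite{GHS} reached $\aleph_n$-free modules for each finite $n$, building on the black boxes of \cite{Sh883,GS09}. G\"obel and Trlifaj \cite[Problem 24.10.2]{GT} asked whether $\aleph_\omega$-free groups can be obtained as well.

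Two results come closest to an answer. Shelah \cite{Sh1028} constructed in ZFC nonzero $\aleph_{\omega_1\cdot n}$-free groups $G$ with $\Hom(G,\Z)=0$, and left endomorphism rings to later work. Asgharzadeh, Golshani and Shelah \cite[Theorem 1.2]{AGS} assumed that $\mu$ is a strong limit singular cardinal of cofinality $\aleph_0$ with
\begin{equation}\label{arith}
\lambda_0:=\min\{\rho:2^\rho>2^\mu\}<2^\mu .
\end{equation}
They then realized each cotorsion-free ring of size less than $\mu$ on a $\mu^+$-free module of size $\lambda_0$. Under GCH there is no such $\mu$.

Our first two theorems need no assumption beyond ZFC. Call a group $C$ \emph{locally residually countable} if, for each subgroup $C'\subseteq C$ of size at most $\aleph_1$, the homomorphisms from $C'$ to countable reduced torsion-free groups separate the points of $C'$. Examples are the $\aleph_2$-free groups, the torsionless groups, and the countable reduced torsion-free groups.

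\begin{theorem}\label{A}
Let $\aleph_0<\theta<\aleph_{\omega_1\cdot\omega}$, and let $R$ be a ring whose additive group is locally residually countable. For every $\lambda\ge\beth_{\omega_1\cdot\omega}(|R|)$ there is a $\theta$-free $R$-module $M$ of cardinality $\lambda$ with $\End_\Z(M)\cong R$. If $(R,+)$ is $\theta$-free, then so is $(M,+)$.
\end{theorem}

This answers the question of G\"obel and Trlifaj. With $R=\Z$, it gives indecomposable $\aleph_{\omega_1\cdot n}$-free groups of all large cardinalities. The condition on $(R,+)$ holds for the endomorphism ring of every $\aleph_2$-free group, as the evaluation maps show. For groups we have a complete answer to the question displayed above.

\begin{theorem}\label{B}
Let $\aleph_2\le\theta<\aleph_{\omega_1\cdot\omega}$. For a topological ring $R$ the following are equivalent:
\begin{enumerate}
\item[(a)] $R$ is topologically isomorphic to $\End_\Z(G)$, with the finite topology, for some $\theta$-free abelian group $G$;
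\item[(b)] $R$ is complete and Hausdorff, and $0$ has a neighbourhood basis of left ideals $I$ such that $R/I$ is a $\theta$-free group.
\end{enumerate}
\end{theorem}

Relative to large cardinals, it is consistent that both theorems fail for $\theta=\aleph_{\omega_1\cdot\omega}$; see Remark~\ref{sharp}. The same proof also recovers the main theorem of \cite{AGS}. It extends that theorem to all larger cardinalities and, for the rings of Theorem~\ref{A}, to cofinality $\aleph_1$.

\begin{theorem}\label{C}
Let $\mu$ be a strong limit singular cardinal satisfying \eqref{arith}, and let $R$ be a ring with $|R|<\mu$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cf(\mu)=\aleph_0$ and $(R,+)$ is cotorsion-free;
\item[(b)] $\cf(\mu)=\aleph_1$ and $(R,+)$ is locally residually countable.
\end{enumerate}
Then for every $\lambda\ge\lambda_0$ there is a $\mu^+$-free $R$-module $M$ of cardinality $\lambda$ with $\End_\Z(M)\cong R$.
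\end{theorem}

The obstacle in ZFC is that a quite free black box predicts maps into a set fixed in advance, whereas an endomorphism takes its values in the much larger module under construction. We therefore do not predict endomorphisms of that module at all.

We start from a small rigid family $\langle N_i:i<\omega\rangle$ of $\aleph_1$-free groups. Each $N_i$ has a presentation that can be spread along a ladder (Lemma~\ref{pres}). Attaching it along all ladders of a black box gives a $\theta$-free group $E_i$ with a free subgroup $Y_i$ such that $E_i/Y_i$ is a direct sum of copies of $N_i$. In the usual constructions this quotient is divisible. Here it remembers $i$, and to obtain $\Hom(E_i,E_j)=0$ it suffices to kill the homomorphisms from $E_i$ into the small group $N_j$. The black box can do that. Finally, we use the groups $E_i$, in the role traditionally played by distinct primes, to make prescribed submodules fully invariant.

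Section~\ref{S3} constructs the black boxes and Section~\ref{S4} the rigid families. Both sections adapt known methods, which are credited there. The main new steps are Proposition~\ref{lift} and Theorem~\ref{main}.

\section{Conveniences from algebra and set theory}

Groups are abelian, rings have $1\ne0$, and modules are unitary left modules. Unadorned $\Hom$, $\End$ and $\otimes$ are taken over $\Z$. The direct sum of $I$ copies of $C$ is written $C^{(I)}$. As in \cite{AGS}, an $R$-module is \emph{$\theta$-free} if each subset of size less than $\theta$ lies in a free submodule.

Let $C$ be reduced and torsion-free. Then $\bigcap_{q\geq1}qC=0$, and $C$ is pure in its $\Z$-adic completion $\widehat C$, which is again reduced and torsion-free. The group $C$ is \emph{cotorsion-free} if it has no nonzero cotorsion subgroup. In that case $\widehat\Z c\not\subseteq C$ for every $0\ne c\in C$.

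If $C$ is reduced and torsion-free and $N$ is $\aleph_1$-free, then $C\otimes N$ is reduced and torsion-free. Indeed, each element lies in a pure subgroup $C\otimes H\cong C^l$, where $H$ is a pure subgroup of $N$ of finite rank.

\begin{definition}
An $R$-module $C$ is \emph{faithfully balanced} if it is faithful and every additive endomorphism of $C$ commuting with $\End_R(C)$ is multiplication by an element of $R$.
\end{definition}

For example, $R$ itself is faithfully balanced. We use the theorem on distinguished submodules in the following form.

\begin{fact}[\cite{Cor69,FG,GM}]\label{five}
For every infinite $\lambda$ there is a free group $L$ of rank $\lambda$ with a countable family of direct summands $L^s$ having the following property. For every group $C$, each endomorphism of $C\otimes L$ that leaves all $C\otimes L^s$ invariant equals $\varphi\otimes1$ for some $\varphi\in\End(C)$.
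\end{fact}

We write $S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$. For ordinal functions on $\omega_1$, the notation $f<^*g$ means that $f(i)<g(i)$ for all large $i$, and similarly for $\le^*$. Suprema of functions are pointwise. An \emph{exact upper bound} of a $<^*$-increasing sequence $\langle f_\xi\rangle$ is a $<^*$-upper bound $g$ such that each $h<^*g$ satisfies $h<^*f_\xi$ for some $\xi$.

\begin{fact}[{Shelah \cite[Chapters II and VIII]{Shg}; see also \cite[Claim 0.3]{Sh1028}}]\label{pp}
Let $\mu$ be a strong limit cardinal of cofinality $\aleph_1$, and let $\lambda$ be regular with $\mu<\lambda\le2^\mu$. There is an increasing sequence $\langle\mu_i:i<\omega_1\rangle$ of regular cardinals with limit $\mu$ such that $(\prod_i\mu_i,<^*)$ has true cofinality $\lambda$. In particular, its subsets of size less than $\lambda$ are bounded.
\end{fact}

\begin{fact}[{Shelah; see \cite[Theorem 2.15 and Lemma 2.19]{AM}}]\label{eub}
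Let $\kappa\ge\aleph_2$ and $\tau>\kappa^{++}$ be regular, and let $\langle f_\xi:\xi<\tau\rangle$ be $<^*$-increasing in a product $\prod_{i<\omega_1}\mu_i$ as above. Suppose that every $\zeta\in S^\tau_{\kappa^{++}}$ has a club $E\subseteq\zeta$ with $\sup_{\xi\in E}f_\xi<^*f_\zeta$. Then the sequence has an exact upper bound $g$ with $\cf(g(i))\ge\kappa$ for all large $i$.
\end{fact}

The next fact is the freeness part of the Super Black Box. It is needed only for Theorem~\ref{C}.

\begin{fact}[{Shelah \cite[Theorem 0.6]{Sh1268}}]\label{super}
Let $\mu$ be strong limit singular and $\mu<\lambda=\cf(\lambda)<2^\mu<2^\lambda$. There are $\delta<\lambda$ and sets $C_\gamma\subseteq\delta$ $(\gamma<\lambda)$ of order type $\cf(\mu)$ such that any $\mu$ of them can be made pairwise disjoint by removing a proper initial segment from each.
\end{fact}

\section{Ladder systems and quite free black boxes}\label{S3}

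Our goal in this section is Theorem~\ref{BB}. It is a version of the black box theorem of \cite[\S1]{Sh1028}, and the pcf ideas behind it go back to \cite{MS,Sh1008}. We give a proof because the precise ideal matters in Section~\ref{S5}.

We use two pairs $(D,J)$, where $J$ is an ideal on the set $D$.
\begin{itemize}
\item \emph{Type $0$}: $D=\omega$, and $J$ consists of the finite sets.
\item \emph{Type $1$}: $D=\omega_1\times\omega$, and $J$ is generated by the sets $\alpha\times\omega$ and $\omega_1\times n$, for $\alpha<\omega_1$ and $n<\omega$.
\end{itemize}

\begin{definition}
A \emph{ladder system} of dimension $k$, where $1\le k<\omega$, consists of a set $\Lambda$ of \emph{ladders}, a disjoint union $V=\bigsqcup_{m<k,\,d\in D}V_{m,d}$ of sets of \emph{points}, and points $\eta(m,d)\in V_{m,d}$ for $\eta\in\Lambda$. Its \emph{size} is $|\Lambda|+|V|$. When $k=1$ we write $\eta(d)$.
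\begin{enumerate}
\item Let $A\subseteq\Lambda$ be well-ordered. A coordinate $m<k$ is \emph{bad} for $\eta\in A$ if
\[
\{d\in D:\eta(m,d)=\nu(m,d)\text{ for some }\nu<\eta\text{ in }A\}\notin J.
\]
The system is \emph{$\theta$-free} if every $A\subseteq\Lambda$ of size less than $\theta$ has a well-ordering in which each ladder has fewer than $k$ bad coordinates.
\item The system is \emph{$\chi$-guessing} if there are $a_\eta:k\times D\to\chi$ such that every $c:V\to\chi$ satisfies $c\circ\eta=a_\eta$ for some $\eta\in\Lambda$.
\item It is \emph{weakly $\chi$-guessing} if for each $\Phi:{}^{k\times D}\chi\to2$ there is $\varepsilon:\Lambda\to2$ such that every $c:V\to\chi$ satisfies $\Phi(c\circ\eta)=\varepsilon(\eta)$ for some $\eta\in\Lambda$.
\item Let $k=1$. A set $A\subseteq\Lambda$ is \emph{$\kappa$-thin} if there are $w_\eta\in J$ $(\eta\in A)$ such that, for each $d$ and each point $v$, at most $\kappa$ ladders $\eta\in A$ satisfy $d\notin w_\eta$ and $\eta(d)=v$.
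\end{enumerate}
\end{definition}

Guessing implies weak guessing: take $\varepsilon(\eta)=\Phi(a_\eta)$.

\begin{lemma}\label{blocks}
Let $A$ be $\kappa$-thin, where $\kappa\ge|D|$. Then $A$ has a well-ordered partition into blocks of size at most $\kappa$ such that, for each $\eta\in A$,
\[
\{d:\eta(d)=\nu(d)\text{ for some $\nu$ in an earlier block}\}\in J.
\]
\end{lemma}

\begin{proof}
Call $B\subseteq A$ closed if $\eta\in B$ whenever $\eta\in A$ and $\eta(d)=\nu(d)$ for some $\nu\in B$ and $d\notin w_\eta$. Unions of closed sets are closed, and each ladder lies in a closed set of size at most $\kappa$. So $A$ is the union of a continuous chain of closed sets, starting at $\emptyset$, whose successive differences have size at most $\kappa$. Take these differences as blocks. The displayed set is then contained in $w_\eta$.
\end{proof}

Call a family $\langle g_a:a\in A\rangle$ of functions on $\omega_1$ \emph{free} if there are $i_a<\omega_1$ such that $g_a(i)\ne g_b(i)$ whenever $a\neq b$ and $i\ge i_a,i_b$. In the next three statements, $\mu$ is a strong limit cardinal of cofinality $\aleph_1$. For each limit ordinal $\gamma\le2^\mu$ fix a club $E_\gamma\subseteq\gamma$ of order type $\cf(\gamma)$. In a product as in Fact~\ref{pp}, the supremum of fewer than $\mu$ functions is below $\mu_i$ at all large $i$.

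\begin{lemma}\label{freefam}
For every cardinal $\nu<2^\mu$ there is a family of $\nu^{\aleph_0}$ functions $\omega_1\to\mu$ whose subfamilies of size less than $\mu$ are free.
\end{lemma}

\begin{proof}
We may assume $\nu\ge\mu$. Apply Fact~\ref{pp} to $\nu^+$, and choose a $<^*$-increasing sequence $\langle g_\alpha:\alpha<\nu\rangle$ in the product such that
\[
\sup\{g_\beta:\beta\in E_\gamma\cap\alpha\}<^*g_\alpha
\]
for all limit $\gamma\le\nu$ with $\cf(\gamma)<\mu$. Let $A\subseteq\nu$ have size less than $\mu$. We show by induction on $\gamma\le\nu$ that $\langle g_\alpha:\alpha\in A\cap\gamma\rangle$ is free.

At a successor step at most one function is added, and it dominates the others. At a limit step we may assume that $A\cap\gamma$ is unbounded in $\gamma$, so $\cf(\gamma)<\mu$. For $\beta\in E_\gamma$ put $s_\beta=\sup\{g_{\beta'}:\beta'\in E_\gamma\cap\beta\}$. If $\min(E_\gamma\setminus\alpha)=\beta$, then $s_\beta<^*g_\alpha\le^*g_\beta$. The ordinals $\alpha\in A\cap\gamma$ belonging to a fixed $\beta$ give a free family, by induction. For each $i$ the intervals $(s_\beta(i),g_\beta(i)]$, $\beta\in E_\gamma$, are pairwise disjoint. This completes the induction.

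For $s\in{}^\omega\nu$ put $g_s(i)=\langle g_{s(n)}(i):n<\omega\rangle$. As $\mu^{\aleph_0}=\mu$, we may regard $g_s$ as a function into $\mu$. Given fewer than $\mu$ such sequences, choose bounds $i_\alpha$ for all their entries $\alpha$. Then $i_s=\sup_ni_{s(n)}$ witnesses freeness.
\end{proof}

\begin{lemma}\label{good}
Let $\lambda$ be regular with $\mu<\lambda\le2^\mu$. There is a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in ${}^{\omega_1}\mu$ with the following property. Suppose that $\kappa\ge\aleph_2$ is regular, $\gamma<\lambda$, and $\kappa^{++}<\cf(\gamma)<\kappa^{+\omega_1}\le\mu$. Then $\langle f_\delta:\delta\in E\cap S^\lambda_\omega\rangle$ is free for some club $E\subseteq\gamma$.
\end{lemma}

\begin{proof}
By Fact~\ref{pp} we can choose the sequence so that $\sup_{\beta\in E_\alpha}f_\beta<^*f_\alpha$ for every limit $\alpha$ of cofinality less than $\mu$. Given $\kappa$ and $\gamma$, put $\tau=\cf(\gamma)$, let $\langle\gamma_\xi:\xi<\tau\rangle$ enumerate $E_\gamma$ increasingly, and write $f'_\xi=f_{\gamma_\xi}$. By Fact~\ref{eub}, $\langle f'_\xi:\xi<\tau\rangle$ has an exact upper bound $g$ with $\cf(g(i))\ge\kappa$ for large $i$. We claim that $\cf(g(i))=\tau$ for large $i$.

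Suppose that $B=\{i:\cf(g(i))>\tau\}$ is unbounded. Put
\[
h(i)=\sup\{f'_\xi(i):\xi<\tau,\ f'_\xi(i)<g(i)\}\qquad(i\in B),
\]
and $h(i)=0$ elsewhere. Then $h<^*g$, but no $f'_\xi$ dominates $h$. This contradicts exactness.

Suppose next that $B=\{i:\cf(g(i))=\tau'\}$ is unbounded, where $\kappa\le\tau'<\tau$. Choose functions $h_\epsilon$ $(\epsilon<\tau')$, zero off $B$, such that $\langle h_\epsilon(i):\epsilon<\tau'\rangle$ increases to $g(i)$ for $i\in B$. By exactness and $\tau'<\tau$, a single $f'_\xi$ dominates all $h_\epsilon$. Since $\tau'>\aleph_1$, some $h_\epsilon$ exceeds $f'_\xi$ at all large $i\in B$, a contradiction. There are only countably many such $\tau'$, so the claim follows.

For large $i$, let $\langle h_\epsilon(i):\epsilon<\tau\rangle$ now be increasing, continuous and cofinal in $g(i)$. Each $h_\epsilon$ is dominated by some $f'_\xi$, and each $f'_\xi$ by some $h_\epsilon$. Let $Z\subseteq\tau$ be a club of limit ordinals closed under both assignments. If $\zeta\in Z$ has cofinality $\omega$ and $\zeta'$ is the next element of $Z$, then
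\[
h_\zeta\le^*f'_\zeta<^*h_{\zeta'}.
\]
The first inequality holds because $h_\zeta$ is the supremum of countably many functions dominated by $f'_\zeta$. The intervals $[h_\zeta(i),h_{\zeta'}(i))$ are pairwise disjoint, so $E=\{\gamma_\zeta:\zeta\in Z\}$ works.
\end{proof}

\begin{proposition}\label{onedim}
For $2\le\chi\le\mu$ there is a one-dimensional $\chi$-guessing system of type $1$ and size at most $2^\mu$ such that:
\begin{enumerate}
\item[(a)] $\{d:\eta(d)=\nu(d)\}\in J$ for distinct ladders $\eta,\nu$;
\item[(b)] if $\kappa\ge\aleph_2$ is regular and $\kappa^{+\omega_1}\le\mu$, then every set of fewer than $\kappa^{+\omega_1}$ ladders is $\kappa^{++}$-thin.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda=\cf(2^\mu)>\mu$ and take $\langle f_\alpha:\alpha<\lambda\rangle$ from Lemma~\ref{good}. Put $H=D\times\mu\times\mu$ and $V=\lambda\times H$. Write ${}^H\chi$ as an increasing union of sets $\mathcal F_\delta$ $(\delta<\lambda)$ of size less than $2^\mu$. For $\delta\in S^\lambda_\omega$ fix a sequence $\langle\delta_n:n<\omega\rangle$ increasing to $\delta$. Fix also a family $\langle g_{\delta,\bar c}:\bar c\in{}^\omega\mathcal F_\delta\rangle$ as in Lemma~\ref{freefam}. The ladders are the pairs $\eta=(\delta,\bar c)$, and for $d=(i,n)$ we set
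\[
\eta(d)=\bigl(\delta_n,(d,f_\delta(i),g_{\delta,\bar c}(i))\bigr),\qquad
a_\eta(d)=c_n\bigl(d,f_\delta(i),g_{\delta,\bar c}(i)\bigr).
\]
Given $c:V\to\chi$, choose $\delta\in S^\lambda_\omega$ with $c(\beta,\cdot)\in\mathcal F_\delta$ for all $\beta<\delta$, and put $c_n=c(\delta_n,\cdot)$. Then $c\circ\eta=a_\eta$ for $\eta=(\delta,\bar c)$. Clause (a) holds because, for distinct ladders, either the functions $f_\delta$ or the functions $g_{\delta,\bar c}$ eventually differ.

For (b), let $A$ be such a set of ladders, and let $A^*$ be the set of ordinals $\delta$ occurring in it. The ladders in $A$ with a common $\delta$ become disjoint after removing sets of the form $\alpha\times\omega$. It therefore suffices to show that $A^*$ is $\kappa^{++}$-thin, where $\delta$ is regarded as the ladder $(i,n)\mapsto(i,n,\delta_n,f_\delta(i))$. We prove this for $A^*\cap\gamma$ by induction on $\gamma\le\lambda$.

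Adding one ladder is harmless. So assume that $\gamma$ is a limit and $A^*\cap\gamma$ is unbounded in it. Then $\cf(\gamma)<\kappa^{+\omega_1}$. There is a club $E\subseteq\gamma$ containing $0$ such that $A^*\cap E$ is $\kappa^{++}$-thin. This is trivial if $\cf(\gamma)\le\kappa^{++}$, and otherwise it follows from Lemma~\ref{good}. For consecutive $\beta<\beta'$ in $E$, the induction hypothesis provides sets $w_\delta$ for $\delta\in A^*\cap(\beta,\beta')$. Enlarge $w_\delta$ by $\{(i,n):\delta_n\le\beta\}\in J$. Outside the sets $w_\delta$, each point is now used only by ladders from $A^*\cap E$ and from at most one interval $(\beta,\beta')$. Hence it is used at most $\kappa^{++}$ times.
\end{proof}

\begin{theorem}\label{BB}
For every infinite $\chi$ and $1\le n<\omega$ there is an $\aleph_{\omega_1\cdot n}$-free $\chi$-guessing system of type $1$ and size less than $\beth_{\omega_1\cdot\omega}(\chi)$.
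\end{theorem}

\begin{proof}
Put $k=4n+1$ and $\mu_m=\beth_{\omega_1\cdot(n+m)}(\chi)$ for $m<k$. Choose systems $\Lambda_m$ successively by Proposition~\ref{onedim}, applied to $\mu_m$. As colours for $\Lambda_m$ use the functions $\Lambda_0\times\dots\times\Lambda_{m-1}\to\chi$, of which there are fewer than $\mu_m$. Let $\Lambda=\prod_{m<k}\Lambda_m$, and put
\begin{align*}
\eta(m,d)&=(m;\eta_0,\dots,\eta_{m-1},\eta_m(d),\eta_{m+1},\dots,\eta_{k-1}),\\
a_\eta(m,d)&=a_{\eta_m}(d)(\eta_0,\dots,\eta_{m-1}).
\end{align*}
The points are all tuples of this shape, with an arbitrary point of $\Lambda_m$ in place of $\eta_m(d)$.

Given a colouring $c$, choose $\eta_{k-1},\dots,\eta_0$ in this order. Let $\eta_m$ guess the colouring that sends a point $v$ of $\Lambda_m$ to the function
\[
(\nu_0,\dots,\nu_{m-1})\longmapsto c(m;\nu_0,\dots,\nu_{m-1},v,\eta_{m+1},\dots,\eta_{k-1}).
\]
Then $c\circ\eta=a_\eta$.

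Let $P(\theta,l)$ say that every $A\subseteq\Lambda$ of size less than $\theta$ has a well-ordering in which each ladder has at most $l$ bad coordinates. Write $A_m$ for the projection of $A$ to $\Lambda_m$.

(1) \emph{$P(\aleph_1,0)$ holds.} Order $A$ in type at most $\omega$ and use Proposition~\ref{onedim}(a).

(2) \emph{For uncountable $\tau$, $P(\tau,l)$ implies $P(\tau^+,l+1)$.} Let $|A|=\tau$. Write each $A_m$ as a continuous increasing union of sets $A_{m,\xi}$ $(\xi<\cf(\tau))$ of size less than $\tau$, with $A_{m,0}=\emptyset$. Order the layers $A\cap(\prod_mA_{m,\xi+1}\setminus\prod_mA_{m,\xi})$ by $\xi$, and order each layer by $P(\tau,l)$. If $\eta$ lies in layer $\xi$, then $\eta_{m_0}\notin A_{m_0,\xi}$ for some $m_0$. For $m\ne m_0$, no point $\eta(m,d)$ lies on a ladder of an earlier layer. So $m_0$ is the only coordinate that can become bad.

(3) \emph{If $\kappa\ge\aleph_2$ is regular and $\kappa^{+\omega_1}\le\mu_0$, then $P(\kappa^{+3},l)$ implies $P(\kappa^{+\omega_1},l)$.} Split each $A_m$ into blocks of size at most $\kappa^{++}$, by Proposition~\ref{onedim}(b) and Lemma~\ref{blocks}. Order the products of blocks lexicographically, and order each product by $P(\kappa^{+3},l)$. Suppose that $\nu$ lies in an earlier product than $\eta$ and $\nu(m,d)=\eta(m,d)$. Then $\nu$ and $\eta$ agree off $m$, so $\nu_m$ lies in an earlier block than $\eta_m$, and $\nu_m(d)=\eta_m(d)$. For fixed $\eta$ and $m$, the set of all such $d$ is in $J$. So no coordinate becomes bad.

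By (1) and (2) we have $P(\aleph_5,4)$, and (3) with $\kappa=\aleph_2$ gives $P(\aleph_{\omega_1},4)$. For $1\le j<n$, four uses of (2), followed by (3) with $\kappa=\aleph_{\omega_1\cdot j+1}$, lead from $P(\aleph_{\omega_1\cdot j},4j)$ to $P(\aleph_{\omega_1\cdot(j+1)},4j+4)$. Thus $P(\aleph_{\omega_1\cdot n},k-1)$ holds, as required.
\end{proof}

Under \eqref{arith}, one dimension is enough.

\begin{proposition}\label{BBarith}
Let $\mu$ be a strong limit singular cardinal of cofinality $\aleph_\iota$, where $\iota\in\{0,1\}$, and assume \eqref{arith}. There is a $\mu^+$-free system of type $\iota$ and size $\lambda_0$ that is weakly $\chi$-guessing for all $\chi\le\mu$.
\end{proposition}

\begin{proof}
Clearly $\lambda_0>\mu$. It is regular, since $2^{\lambda_0}=(2^{<\lambda_0})^{\cf(\lambda_0)}=2^{\mu\cdot\cf(\lambda_0)}$. Take $\delta$ and $\langle C_\gamma:\gamma<\lambda_0\rangle$ from Fact~\ref{super}, and let $C_\gamma(i)$ be the $i$-th element of $C_\gamma$. Put $V=D\times\delta$ and $\eta_\gamma(d)=(d,C_\gamma(i))$, where $d=i$ in type $0$ and $d=(i,n)$ in type $1$.

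A set of at most $\mu$ ladders is $\aleph_\iota$-thin. Apply Lemma~\ref{blocks} and order each block in type at most $\omega_\iota$. Two ladders agree only for boundedly many $i$, so this ordering witnesses freeness.

Since $|V|<\lambda_0$, there are at most $2^\mu<2^{\lambda_0}$ colourings $c:V\to\chi$. Given $\Phi$, choose $\varepsilon$ such that $1-\varepsilon$ is not of the form $\eta\mapsto\Phi(c\circ\eta)$.
\end{proof}

\section{Rigid families of \texorpdfstring{$\aleph_1$}{aleph-1}-free groups}\label{S4}

We need families of groups that remain rigid when the target is tensored with a given group $C$. Propositions~\ref{small} and~\ref{large} provide them, and both use the following construction.

\begin{construction}\label{con}
Put $q_0=1$ and $q_{n+1}=(n+1)!\,q_n$. Let $P$ be a free group with basis $T$. Suppose we are given $g_{\eta,n}\in P$ and $t_{\eta,n}\in T$, for $\eta$ in a set $\Omega$ and $n<\omega$, satisfying the following condition.
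\begin{enumerate}
\item[$(*)$] For each finite $u\subseteq\Omega$ there is $n_0$ such that, for $\eta\in u$ and $n\ge n_0$, the element $t_{\eta,n}$ has coefficient $1$ in $g_{\eta,n}$ and coefficient $0$ in $g_{\nu,m}$ for all other $(\nu,m)\in u\times\omega$.
\end{enumerate}
Let $N\subseteq\widehat\Z^T$ be generated by $P$ and the elements
\[
y_{\eta,n}=\sum_{m\ge n}\frac{q_m}{q_n}\,g_{\eta,m}.
\]
Thus $y_{\eta,n}=(n+1)!\,y_{\eta,n+1}+g_{\eta,n}$.
\end{construction}

\begin{lemma}\label{basic}
The group $N$ is $\aleph_1$-free, and $N/P$ is torsion-free and divisible. If $C$ is reduced and torsion-free, then the natural map $\widehat C\otimes N\to\widehat C^T$ is injective. Every element of $C\otimes N$ has the form
\begin{equation}\label{form}
p+\sum_{\eta\in u}c_\eta y_{\eta,n},\qquad p\in C^{(T)},\quad u\text{ finite},\quad0\ne c_\eta\in C,
\end{equation}
and for $\eta\in u$ and large $m$ its coordinate at $t_{\eta,m}$ is $(q_m/q_n)c_\eta$.
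\end{lemma}

\begin{proof}
The group $N$ is the directed union of the groups $P+\sum_{\eta\in u}\Z y_{\eta,n}$. This gives \eqref{form}. The assertion about coordinates follows from $(*)$, and it also holds for coefficients in $\widehat C$. This proves injectivity. It also shows that the sums just mentioned are direct, so $N/P\cong\mathbb Q^{(\Omega)}$.

For finite $u$, the preimage $N_u$ of $\mathbb Q^{(u)}$ is pure in $N$. It is presented by the generators $T$ and $y_{\eta,n}$ $(\eta\in u,\ n\ge n_0)$ and the relations $y_{\eta,n}=(n+1)!\,y_{\eta,n+1}+g_{\eta,n}$. By $(*)$, each relation eliminates its own generator $t_{\eta,n}$. Hence $N_u$ is free, and $N$ is $\aleph_1$-free by Pontryagin's criterion.
\end{proof}

The first family is built on $\aleph_1$ branches of the binary tree. This method comes from Eda \cite{Eda} and G\"obel and Shelah \cite{GS95}.

\begin{proposition}\label{small}
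There are $\aleph_1$-free groups $N_i$ $(i<\omega)$ of cardinality $\aleph_1$ such that $\Hom(N_i,C\otimes N_j)=0$ whenever $i\ne j$ and $C$ is locally residually countable.
\end{proposition}

\begin{proof}
Let $A_i$ $(i<\omega)$ be pairwise disjoint infinite sets of even numbers. Choose a set $\Xi_i\subseteq{}^\omega2$ of $\aleph_1$ functions vanishing outside $A_i$. Let $T=\bigcup_lT_l$, where $T_0$ is a singleton and $T_{l+1}$ consists of new symbols $x^b_\sigma$, for $b\in T_l$ and $\sigma\in{}^{<\omega}2$. Define $N_i$ by Construction~\ref{con}, with index set $T\times\Xi_i$ and
\[
g_{(b,\eta),n}=x^b_{\eta\rest n}+\eta(n)b,\qquad t_{(b,\eta),n}=x^b_{\eta\rest n}.
\]
Condition $(*)$ is clear. We write $y^b_{\eta,n}$ for $y_{(b,\eta),n}$. If $\eta$ and $\eta'$ first differ at $n\ge m$, then
\begin{equation}\label{diff}
y^b_{\eta,m}-y^b_{\eta',m}=\pm\frac{q_n}{q_m}\,b+\frac{q_{n+1}}{q_m}\bigl(y^b_{\eta,n+1}-y^b_{\eta',n+1}\bigr).
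\end{equation}

Suppose that $i\neq j$ and that $h:N_i\to G=C\otimes N_j$ is nonzero. Its image lies in $C'\otimes N_j$ for some $C'\subseteq C$ of size at most $\aleph_1$. Write a nonzero value of $h$ as $\sum_sc_s\otimes e_s$, with independent $e_s$ and $c_0\ne0$. Map $C'$ to a countable reduced torsion-free group without killing $c_0$. The induced homomorphism is still nonzero, so we may assume that $C$ is countable.

Since $N_i/P$ is divisible and $G$ is reduced, $h(b)\ne0$ for some $b\in T$. By Lemma~\ref{basic} and the countability of $C$ and $T$, there are fixed $p$, $l$, $m$, $c_s\ne0$ and $b_s$ such that, for uncountably many $\eta\in\Xi_i$,
\[
h(y^b_{\eta,0})=p+\sum_{s<l}c_s\,y^{b_s}_{\nu_s(\eta),m},
\]
where the pairs $(b_s,\nu_s(\eta))$ are distinct. Shrink this uncountable set and fix $m'\ge m$ such that:
\begin{itemize}
\item the pairs $(b_s,\nu_s(\eta)\rest m')$, $s<l$, are distinct;
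\item $c_s\notin m'!\,C$ for all $s$, and $q_mh(b)\notin m'!\,G$;
\item no $b_s$ has the form $x^{b'}_\sigma$ with $\sigma$ of length at least $m'$.
\end{itemize}
Pick $\eta\ne\eta'$ in the set with $\eta\rest m'=\eta'\rest m'$ and $\nu_s(\eta)\rest m'=\nu_s(\eta')\rest m'$ for all $s$. Let $n\in A_i$ be the first place where $\eta$ and $\eta'$ differ. Let $n_s\in A_j\cup\{\infty\}$ be the first place where $\nu_s(\eta)$ and $\nu_s(\eta')$ differ. Then $n,n_s\ge m'$ and $n_s\neq n$. By \eqref{diff},
\[
a:=\sum_{s<l}c_s\bigl(y^{b_s}_{\nu_s(\eta),m}-y^{b_s}_{\nu_s(\eta'),m}\bigr)\equiv\pm q_nh(b)\pmod{q_{n+1}G}.
\]

Suppose that $n_s<n$ for some $s$, so that $n_s+2\le n$. The coordinate of $a$ at $x^{b_s}_{\nu_s(\eta)\rest(n_s+1)}$ is $(q_{n_s+1}/q_m)c_s$, and it lies in $q_n\widehat C\subseteq q_{n_s+2}\widehat C$. Hence $c_s\in(n_s+2)!\,C$, contrary to the choice of $m'$.

So $n_s>n$ for all $s$. Then \eqref{diff} gives $q_ma\in q_{n+1}G$, whence $q_mh(b)\in(n+1)!\,G$. This again contradicts the choice of $m'$.
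\end{proof}

The second family is needed only for Theorem~\ref{C}(a). It is a variant of the classical rigid systems of \cite{Sh74,CG}.

\begin{proposition}\label{large}
Let $C\ne0$ be cotorsion-free and put $\rho=(|C|^{\aleph_0})^+$. There are $\aleph_1$-free groups $N_i$ $(i<\omega)$ of cardinality $\rho$ such that $\Hom(N_i,C\otimes N_j)=0$ for $i\ne j$, and every homomorphism $N_i\to C\otimes N_i$ has the form $y\mapsto c\otimes y$.
\end{proposition}

\begin{proof}
Let $T$ consist of symbols $x_s$, where $s$ is a nonempty strictly increasing finite sequence in $\rho$. The \emph{height} of $x_s$ is the last entry of $s$. Let $Z$ consist of the basis elements and the sums of two distinct basis elements. Assign to each $\delta\in S^\rho_\omega$ a triple $(i_\delta,z_\delta,\pi_\delta)\in\omega\times Z\times\widehat\Z$, with $z_\delta$ supported at heights below $\delta$, so that each triple occurs stationarily often. Write $\pi_\delta=\sum_nq_na_{\delta,n}$ with $a_{\delta,n}\in\Z$. For strictly increasing $\eta:\omega\to\rho$ with supremum $\delta$, put
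\begin{gather*}
t_{\eta,n}=x_{\eta\rest(2n+1)},\qquad
d_{\eta,n}=t_{\eta,n}-x_{(\eta\rest2n)^\frown\langle\eta(2n+1)\rangle},\\
g_{\eta,n}=d_{\eta,n}+a_{\delta,n}z_\delta.
\end{gather*}
Condition $(*)$ holds for the set of all these $\eta$. Define $N_i$ by Construction~\ref{con}, using those $\eta$ with $i_{\sup\eta}=i$.

Let $h:N_i\to G=C\otimes N_j$, where possibly $i=j$. View the elements of $G$ as countably supported functions $T\to\widehat C$, and write $a\rest\gamma$ for the part of $a$ at heights below $\gamma$. We first show that
\begin{equation}\label{pih}
\pi h(z)\in G+\widehat Cz\qquad(z\in Z,\ \pi\in\widehat\Z).
\end{equation}

Let $s$ have even length, possibly $0$. For $\alpha\in S^\rho_{\omega_1}$ above $s$, the support of $h(x_{s^\frown\langle\alpha\rangle})\rest\alpha$ is bounded below $\alpha$. By Fodor's lemma and $|C|^{\aleph_0}<\rho$, this restriction is constant on a stationary set $U_s$. For $\alpha<\beta$ in $U_s$ we get
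\[
h(x_{s^\frown\langle\alpha\rangle}-x_{s^\frown\langle\beta\rangle})\rest\alpha=0.
\]
For club many $\delta$, the supports of $z$, of $h(z)$, and of $h(x_s)$ for each $s$ below $\delta$ are bounded below $\delta$, and $U_s\cap\delta$ is unbounded in $\delta$ for each $s$ of even length below $\delta$. Choose such a $\delta$ with triple $(i,z,\pi)$. Recursively choose $\eta$ with supremum $\delta$ so that $\eta(2n)<\eta(2n+1)$ lie in $U_{\eta\rest2n}$. Take $\eta(0)$ above the supports of $z$ and $h(z)$, and $\eta(2n+2)$ above the support of $h(d_{\eta,n})$. Then $h(d_{\eta,n})$ is supported at heights in $[\eta(2n),\eta(2n+2))$. Coordinatewise we have $h(y_{\eta,0})=\sum_mq_mh(d_{\eta,m})+\pi h(z)$. Therefore
\[
h(y_{\eta,0})\rest\eta(2n)=\sum_{m<n}q_mh(d_{\eta,m})+\pi h(z)\in G+\pi h(z).
\]
Now write $h(y_{\eta,0})=p+\sum_{\nu\in u}c_\nu y_{\nu,l}$ as in \eqref{form}. Its support lies below $\delta$, so $\sup\nu\le\delta$ for all $\nu\in u$. For large $n$, restriction to $\eta(2n)$ changes neither $p$ nor the terms with $\sup\nu<\delta$. It sends the terms with $\sup\nu=\delta$ into $C^{(T)}+\widehat Cz$. This proves \eqref{pih}.

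Suppose that $h(z)\notin Cz$ for some $z\in Z$. Take a pure subgroup $H\subseteq N_j$ of finite rank with $z\in H$ and $h(z)\in C\otimes H$. As $\Z z$ is a summand of the free group $H$, there is $\psi:H\to\Z$ with $\psi(z)=0$ and $c:=(1\otimes\psi)h(z)\ne0$. The map $\psi$ extends to every larger subgroup of $N_j$ of finite rank. Applying such extensions to \eqref{pih}, inside $\widehat C\otimes N_j$, gives $\widehat\Z c\subseteq C$. This is impossible.

Thus $h(z)\in Cz$ for all $z\in Z$, and so a single $c\in C$ satisfies $h(x_s)=cx_s$ for all $s$. Since $N_i/P$ is divisible and $\widehat C^T$ is reduced, $h(y)=cy$ for all $y\in N_i$. If $i\ne j$ and $i_{\sup\eta}=i$, then each element of $G$ vanishes at $t_{\eta,m}$ for large $m$. Applied to $cy_{\eta,0}$, this gives $c=0$.
\end{proof}

\section{Realization via fully invariant submodules}\label{S5}

This section proves Theorem~\ref{main}, from which the three theorems of the introduction follow. The presentations defined next play the role of the frames of \cite{AGS} and the building blocks of \cite{Sh1028}.

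\begin{definition}
Let $(D,J)$ be of type $\iota$. A \emph{presentation of type $\iota$} of an infinite group $N$ is an isomorphism $N\cong F/K$, with $F$ free and $|F|=|N|$, together with a basis $\mathcal B=\bigsqcup_{d\in D}\mathcal B_d$ of $K$ such that $F/K_w$ is free for all $w\in J$. Here $K_w$ is generated by $\bigcup_{d\in w}\mathcal B_d$.
\end{definition}

\begin{lemma}\label{pres}
Every nonzero torsion-free group has a presentation of type $0$. Every $\aleph_1$-free group of cardinality $\aleph_1$ has a presentation of type $1$.
\end{lemma}

\begin{proof}
Let $\tau$ be the rank of $N$. Choose a continuous chain $\langle N^\alpha:\alpha\le\tau\rangle$ of pure subgroups from $0$ to $N$ with factors of rank one. Choose $a_{\alpha,n}\in N^{\alpha+1}\setminus N^\alpha$ $(n<\omega)$ generating $N^{\alpha+1}$ modulo $N^\alpha$, and integers $k_{\alpha,n}\geq1$ with $a_{\alpha,n}-k_{\alpha,n}a_{\alpha,n+1}\in N^\alpha$.

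Let $F$ be free on symbols $y_{\alpha,n}$, and map $y_{\alpha,n}$ to $a_{\alpha,n}$. Let $K$ be the kernel, and let $F^\beta$ be spanned by the $y_{\alpha,n}$ with $\alpha<\beta$. Choose $r_{\alpha,n}\in K$ with
\[
r_{\alpha,n}\equiv y_{\alpha,n}-k_{\alpha,n}y_{\alpha,n+1}\pmod{F^\alpha}.
\]
For fixed $\alpha$ these elements give a basis of the kernel of $F^{\alpha+1}/F^\alpha\to N^{\alpha+1}/N^\alpha$. Hence $\{r_{\alpha,n}:\alpha<\beta,\ n<\omega\}$ is a basis of $K\cap F^\beta$ for every $\beta\le\tau$.

Let $K(\beta,l)$ be spanned by the $r_{\alpha,n}$ with $\alpha<\beta$ or $n<l$. The set $\{r_{\alpha,n}:n<l\}\cup\{y_{\alpha,n}:n\ge l\}$ is a basis of $F^{\alpha+1}$ modulo $F^\alpha$. So $F/K(\beta,l)$ is the direct sum of $N^\beta$ and a free group. If $N^\beta$ is free, then $K(\beta,l)$ is a summand of $F$, and so is the span of any subset of its basis.

For type $0$, put $\mathcal B_n=\{r_{\alpha,n}:\alpha<\tau\}$ and use $\beta=0$. For type $1$ we have $\tau=\omega_1$, and every $N^\beta$ with $\beta<\omega_1$ is countable, hence free. Put $\mathcal B_{(\alpha,n)}=\{r_{\alpha,n}\}$.
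\end{proof}

\begin{proposition}\label{lift}
Let $N\ne0$ be an $\aleph_1$-free group with a presentation of type $\iota$. Let $C\ne0$ be reduced and torsion-free with $\Hom(N,C)=0$. Suppose that $\Lambda$ is a $\theta$-free weakly $\chi$-guessing system of type $\iota$ and size at most $\lambda$, where $\theta>\aleph_0$, $\chi\ge|C|^{|N|}$ and $\lambda\ge|N|$. Then there is a group $E$ of size at most $\lambda$, with a free subgroup $Y=\Z z\oplus Y'$, $Y'\ne0$, such that:
\begin{enumerate}
\item[(a)] $E/Y=N^{(I)}$ for a nonempty set $I$;
\item[(b)] if $I'\subseteq I$ has size less than $\theta$ and $E_{I'}\subseteq E$ is the preimage of $N^{(I')}$, then $E_{I'}/\Z z$ is free;
\item[(c)] $\Hom(E,C)=0$.
\end{enumerate}
In particular, $E/\Z z$ is $\theta$-free.
\end{proposition}

\begin{proof}
Let $N=F/K$ and $\mathcal B=\bigsqcup_d\mathcal B_d$ be the presentation. Since $\Hom(N,C)=0$, the group $N$ is not free, so $\mathcal B\ne\emptyset$.

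\medskip\noindent\textit{Step 1: test maps.}
Let $q\ge1$. The group $N$ has a pure subgroup isomorphic to $\Z$, and $\Z/q\Z$ is pure-injective. So there is an epimorphism $N\to\Z/q\Z$. Lift it to $\psi_q:F\to\Z$, and let $e_q=\frac1q\psi_q\rest K\in\Hom(K,\Z)$. We claim that, for $c\in C$,
\begin{equation}\label{test}
\text{if $e_q(\cdot)c:K\to C$ extends to $F$, then $c\in qC$.}
\end{equation}
Indeed, let $g$ be an extension. Then $qg-\psi_q(\cdot)c$ vanishes on $K$, so it is zero because $\Hom(N,C)=0$. Evaluate it at an element $y$ with $\psi_q(y)\equiv1\pmod q$.

\medskip\noindent\textit{Step 2: the group $E$.}
For each $d$, let the ordinals below $\chi$ code all functions $\mathcal B_d\to C$, with repetitions allowed. Each $a:k\times D\to\chi$ then defines $g_a:K\to C$ by
\[
g_a(r)=\sum_{m<k}a(m,d)(r)\qquad(r\in\mathcal B_d).
\]
Put $\Phi(a)=1$ if $g_a$ extends to $F$, and $\Phi(a)=0$ otherwise. Let $\varepsilon:\Lambda\to2$ be given by weak guessing.

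Let $S_0=\{z\}$. Let $S_{l+1}$ consist of new symbols $x(b,q,v,r)$, where $b\in S_l$, $q\ge1$, and $v\in V_{m,d}$, $r\in\mathcal B_d$ for some $m,d$. Let $Y$ be free on $S=\bigcup_lS_l$, and let $Y'$ be spanned by $S\setminus\{z\}$. Put $I=S\times\{1,2,\dots\}\times\Lambda$. For $s=(b,q,\eta)\in I$ define $u_s:K\to Y$ by
\[
u_s(r)=\sum_{m<k}x\bigl(b,q,\eta(m,d),r\bigr)+\varepsilon(\eta)e_q(r)\,b\qquad(r\in\mathcal B_d).
\]
Take a copy $F_s$ of $F$ for each $s$, write $r_s$ for the copy of $r$, and set
\[
E=\Bigl(Y\oplus\bigoplus_{s\in I}F_s\Bigr)\Big/\bigl\langle r_s-u_s(r):s\in I,\ r\in\mathcal B\bigr\rangle.
\]
This is a pushout of $K^{(I)}\subseteq F^{(I)}$. So $Y$ embeds in $E$, (a) holds, and $|E|\le\lambda$.

\medskip\noindent\textit{Step 3: freeness.}
Suppose that $S''\subseteq S$ and $I''\subseteq I$ satisfy $u_s(K)\subseteq\Z^{(S'')}$ for all $s\in I''$. The group defined by the corresponding generators and relations contains $\Z^{(S'')}$ with quotient $N^{(I'')}$. Hence it embeds in $E$. We build a continuous chain of such subgroups from $\Z z$ to $E_{I'}$.

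At stage $l$, assume that we have included $S_0,\dots,S_l$ and all $F_s$ with $s=(b,q,\eta)\in I'$ and $b\in\bigcup_{j<l}S_j$. Treat the pairs $(b,q)$ with $b\in S_l$ one after another. For each pair, well-order $\{\eta:(b,q,\eta)\in I'\}$ by the $\theta$-freeness of $\Lambda$. In this order, add $F_{(b,q,\eta)}$ together with all the symbols $x(b,q,\eta(m,d),r)$. At the end of the stage, add the rest of $S_{l+1}$; this gives a free factor.

Consider the step that adds $F_{(b,q,\eta)}$. Call $(m,d)$ new if $\eta(m,d)$ lies on no earlier ladder for the pair $(b,q)$. The factor at this step is generated by $F$ and the symbols belonging to new pairs, subject to
\[
r=\sum_{m:\ (m,d)\text{ new}}x\bigl(b,q,\eta(m,d),r\bigr)\qquad(d\in D,\ r\in\mathcal B_d).
\]
Let $w$ be the set of $d$ for which no $(m,d)$ is new. Some coordinate is not bad for $\eta$, so $w\in J$. For $d\notin w$, each relation eliminates a symbol that occurs in no other relation. For $d\in w$, the relation says $r=0$. So the factor is the direct sum of $F/K_w$ and a free group. All factors are free, and (b) follows.

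\medskip\noindent\textit{Step 4: homomorphisms into $C$.}
Let $h:E\to C$, $b\in S$ and $q\ge1$. Colour $v\in V_{m,d}$ by a code of the function $r\mapsto h(x(b,q,v,r))$ on $\mathcal B_d$. By the choice of $\varepsilon$, there is a ladder $\eta$ whose sequence $a$ of colours satisfies $\Phi(a)=\varepsilon(\eta)$. For $s=(b,q,\eta)$, the map
\[
h\circ u_s=g_a+\varepsilon(\eta)e_q(\cdot)h(b)
\]
extends to $F$, by way of $F_s$. If $\varepsilon(\eta)=0$, this gives $\Phi(a)=1$, a contradiction. So $\varepsilon(\eta)=\Phi(a)=1$. Both $g_a$ and $g_a+e_q(\cdot)h(b)$ then extend to $F$, and \eqref{test} gives $h(b)\in qC$.

As $q$ and $b$ were arbitrary, $h(Y)=0$. Thus $h$ factors through $N^{(I)}$, and $h=0$.
\end{proof}

\begin{hypothesis}\label{hyp}
Let $\theta>\aleph_0$ and $\iota\in\{0,1\}$, and assume the following.
\begin{enumerate}
\item[(a)] $C$ is a faithfully balanced $R$-module, and $(C,+)$ is reduced and torsion-free.
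\item[(b)] $N_i$ $(i<\omega)$ are nonzero $\aleph_1$-free groups with presentations of type $\iota$, and $\Hom(N_i,C\otimes N_j)=0$ for $i\ne j$.
\item[(c)] Every homomorphism from $N_i$ to a direct sum of copies of $C\otimes N_i$ has fewer than $\theta$ nonzero components.
\item[(d)] For $\nu=|C|+\sum_i|N_i|$ we have $\lambda\ge2^\nu$, and there is a $\theta$-free weakly $2^\nu$-guessing system of type $\iota$ and size at most $\lambda$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{main}
Under Hypothesis~\ref{hyp} there is an $R$-module $M$ of cardinality $\lambda$ such that:
\begin{enumerate}
\item the natural map $R\to\End_\Z(M)$ is an isomorphism;
\item $M$ contains a copy of $C$ and is a quotient of a direct sum of copies of $C$;
\item if $(C,+)$ is $\theta$-free, then so is $(M,+)$;
\item if $C=R$, then $M$ is a $\theta$-free $R$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
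Put $C_i=\bigoplus_{j\ne i}C\otimes N_j$. This group is reduced and torsion-free, it contains a copy of $C$, and $\Hom(N_i,C_i)=0$. Apply Proposition~\ref{lift} to $N_i$ and $C_i$. We obtain $E_i\supseteq Y_i=\Z z_i\oplus Y_i'$ and an index set $I_i$. Write $\bar E_i=E_i/\Z z_i$.

\medskip\noindent\textit{Step 1: the core and its distinguished submodules.}
Take $L$ and the summands $L^s$ from Fact~\ref{five}, and let $\{v_\xi:\xi<\lambda\}$ be a basis of $L$. Put
\[
W=C\otimes L,\qquad X_0=W,\qquad X_{i+1}=W\otimes Y'_i,\qquad X=\bigoplus_{j<\omega}X_j.
\]
All these $R$-modules are isomorphic to $C^{(\lambda)}$. Fix $R$-isomorphisms $\sigma_j:X_0\to X_j$ for $j\ge1$. List $\End_R(C)$ as $\{t_\xi:\xi<\lambda\}$, and define $t\in\End_R(X_0)$ by $t(c\otimes v_\xi)=t_\xi(c)\otimes v_\xi$.

Let $\mathcal U$ consist of the modules $X_j$, the modules $C\otimes L^s\subseteq X_0$, the graphs of the maps $\sigma_j$, and the graph of $\sigma_1t$. This is a countable set of direct summands of the $R$-module $X$.

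Suppose that $h\in\End(X)$ leaves every member of $\mathcal U$ invariant. Then $h\rest X_0=\varphi\otimes1$ for some $\varphi\in\End(C)$. The graphs give $h\sigma_j=\sigma_jh$ and $h\sigma_1t=\sigma_1th$ on $X_0$. Hence $ht=th$ on $X_0$, so $\varphi$ commutes with every $t_\xi$. By Hypothesis~\ref{hyp}(a), $\varphi$ is multiplication by some $r\in R$. It follows that $h$ is multiplication by $r$ on all of $X$.

\medskip\noindent\textit{Step 2: the module $M$.}
List $\mathcal U$ as $\langle U_i:i<\omega\rangle$ so that $U_i\subseteq X_0\oplus\dots\oplus X_i$ and each member occurs at least twice. Choose an $R$-homomorphism
\[
p_i:W\otimes Y_i=(W\otimes\Z z_i)\oplus X_{i+1}\longrightarrow X
\]
that maps the first summand onto $U_i$ and is the identity on the second. Since $W$ is torsion-free, $W\otimes Y_i\subseteq W\otimes E_i$. Let $M$ be the pushout of
\[
\bigoplus_iW\otimes Y_i\subseteq\bigoplus_iW\otimes E_i
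\]
along the maps $p_i$, and let $B_i$ be the image of $W\otimes E_i$ in $M$. Then $X\subseteq M$, $|M|=\lambda$, and (2) holds.

Put $Q_i=W\otimes(E_i/Y_i)$, a direct sum of copies of $C\otimes N_i$. The pushout gives
\begin{equation}\label{push}
\begin{gathered}
M/X=\bigoplus_iQ_i,\qquad(B_i+X)/X=Q_i,\\
B_i\cap X=U_i\oplus X_{i+1},\qquad B_i/U_i\cong W\otimes\bar E_i.
\end{gathered}
\end{equation}
For the second line, note that the preimage of $X$ in $W\otimes E_i$ is $W\otimes Y_i$, and that $p_i^{-1}(U_i)=W\otimes\Z z_i$.

\medskip\noindent\textit{Step 3: full invariance.}
By \eqref{push} there is an exact sequence
\[
0\longrightarrow X/(U_i\oplus X_{i+1})\longrightarrow M/B_i\longrightarrow\bigoplus_{j\ne i}Q_j\longrightarrow0.
\]
The left term is isomorphic to a summand of $X$. So both outer terms embed in direct sums of copies of $C_i$. Since $\Hom(E_i,C_i)=0$, we obtain
\begin{equation}\label{zero}
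\Hom(E_i,M/B_i)=0.
\end{equation}
As a group, $B_i$ is a sum of homomorphic images of $E_i$. Hence every $h\in\End(M)$ maps $B_i$ into itself.

Let $U\in\mathcal U$, and take $i<i'$ with $U_i=U_{i'}=U$. By \eqref{push} we have $B_i\cap B_{i'}\subseteq X$, and therefore
\[
B_i\cap B_{i'}=(U\oplus X_{i+1})\cap(U\oplus X_{i'+1})=U.
\]
So every $h\in\End(M)$ leaves all members of $\mathcal U$ invariant, and hence also $X$. By Step~1, $h$ agrees on $X$ with multiplication by some $r\in R$.

\medskip\noindent\textit{Step 4: from $X$ to $M$.}
The map $h-r$ factors through $M/X$, which is a sum of homomorphic images of the groups $N_i$. So it suffices to prove that $\Hom(N_i,M)=0$.

First let $g:N_i\to C\otimes\bar E_i$. By Hypothesis~\ref{hyp}(c), its composite with $C\otimes\bar E_i\to(C\otimes N_i)^{(I_i)}$ is supported on a set $I'$ of size less than $\theta$. Thus $g$ maps into $C\otimes\bigl((E_i)_{I'}/\Z z_i\bigr)$. By Proposition~\ref{lift}(b), this is a direct sum of copies of $C$. As $\Hom(N_i,C)=0$, we get $g=0$. It follows that $\Hom(N_i,B_i/U_i)=0$.

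Next, $N_i$ is a quotient of $E_i$, so $\Hom(N_i,M/B_i)=0$ by \eqref{zero}. Finally, $\Hom(N_i,U_i)=0$ because $U_i\subseteq X\cong C^{(\lambda)}$. Hence $\Hom(N_i,M)=0$, and $h=r$. Since $C$ is faithful, (1) follows.

\medskip\noindent\textit{Step 5: freeness.}
Put $M_{-1}=0$, $M_0=X_0$ and $M_{i+1}=M_i+B_i$. Then $M=\bigcup_iM_i$. By \eqref{push}, $M_i\cap X=X_0\oplus\dots\oplus X_i$ and $M_i\cap B_i=U_i$. Consequently
\[
M_i/M_{i-1}\cong C\otimes G_i,\qquad\text{where }G_0=L,\quad G_{i+1}=L\otimes\bar E_i.
\]
Each $G_i$ is a $\theta$-free group.

Suppose that $(C,+)$ is $\theta$-free. A subgroup of $C\otimes G_i$ of size less than $\theta$ lies in a tensor product of two free subgroups, so $C\otimes G_i$ is $\theta$-free. A subgroup $H\subseteq M$ of size less than $\theta$ is then the union of the chain $\langle H\cap M_i\rangle$, whose factors are free. This proves (3).

Suppose that $C=R$, and let $A\subseteq M$ have size less than $\theta$. Choose functions $\ell_i:G_i\to M_i$ lifting $g\mapsto1\otimes g$. For subgroups $H_j\subseteq G_j$, let $P_i$ be the submodule generated by $\bigcup_{j\le i}\ell_j(H_j)$, with $P_{-1}=0$. By closing off in $\omega$ steps, we find such subgroups of size at most $|A|+\aleph_0$ for which $A\subseteq\bigcup_iP_i$ and each $\ell_i$ is additive on $H_i$ modulo $P_{i-1}$. We obtain epimorphisms $R\otimes H_i\to P_i/P_{i-1}$. They are injective, because the composites $R\otimes H_i\to M_i/M_{i-1}=R\otimes G_i$ are injective. Each $H_i$ is free, so $\bigcup_iP_i$ is a free $R$-module. This proves (4).
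\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose $n\ge1$ with $\theta\le\aleph_{\omega_1\cdot n}$. We check Hypothesis~\ref{hyp} for $\aleph_{\omega_1\cdot n}$, with $\iota=1$, $C=R$, and the groups $N_i$ of Proposition~\ref{small}. A locally residually countable group is reduced and torsion-free, so (a) holds. Clause (b) follows from Proposition~\ref{small} and Lemma~\ref{pres}. Clause (c) holds because $|N_i|=\aleph_1$. Clause (d) follows from Theorem~\ref{BB}, as $\beth_{\omega_1\cdot\omega}(2^{|R|+\aleph_1})=\beth_{\omega_1\cdot\omega}(|R|)$.

Now apply Theorem~\ref{main}(1) and (4). If $(R,+)$ is $\theta$-free, then every free $R$-module is a $\theta$-free group, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume (a). The ring $\End(G)$ is complete and Hausdorff in the finite topology. The annihilators $I$ of finite subsets of $G$ are left ideals that form a neighbourhood basis of $0$. Each $\End(G)/I$ embeds in a finite power of $G$, so it is $\theta$-free.

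Assume (b), and let $\mathcal I$ be such a basis. Put $C=\bigoplus_{I\in\mathcal I}R/I$. This is a $\theta$-free group, and it is a faithful module because $R$ is Hausdorff.

Let $\varphi\in\End(C)$ commute with $\End_R(C)$. It commutes with the projections, so it preserves each $R/I$. It commutes with the canonical maps $R/I'\to R/I$ for $I'\subseteq I$, so the elements $\varphi(1+I)$ are coherent. By completeness there is $r\in R$ with $\varphi(1+I)=r+I$ for all $I\in\mathcal I$. Given $a\in R$ and $I\in\mathcal I$, choose $I'\in\mathcal I$ with $I'a\subseteq I$. As $\varphi$ commutes with the map $R/I'\to R/I$, $x+I'\mapsto xa+I$, we get $\varphi(a+I)=ra+I$. Thus $C$ is faithfully balanced.

Since $\theta\ge\aleph_2$, the group $C$ is locally residually countable. As in the preceding proof, Hypothesis~\ref{hyp} holds for $\theta$ and $\lambda=\beth_{\omega_1\cdot\omega}(|C|)$. Theorem~\ref{main} gives a $\theta$-free group $M$ with $\End(M)=R$. By clause (2) of that theorem, every element of $M$ has an open annihilator, and every $I\in\mathcal I$ is the annihilator of an element of $M$. So the finite topology is the given one.
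\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $C=R$ and $\theta=\mu^+$. In case (a), let $\iota=0$ and use the groups of Proposition~\ref{large}. A homomorphism as in Hypothesis~\ref{hyp}(c) has components $y\mapsto c_s\otimes y$, and evaluation at one nonzero $y$ shows that almost all $c_s$ vanish. In case (b), let $\iota=1$ and use the groups of Proposition~\ref{small}, which have size $\aleph_1<\theta$.

In both cases Lemma~\ref{pres} supplies the presentations. Moreover $2^\nu<\mu$, so Proposition~\ref{BBarith} gives Hypothesis~\ref{hyp}(d) for every $\lambda\ge\lambda_0$. Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{sharp}
Shelah \cite[\S3]{Sh1028} proved it consistent, relative to large cardinals, that every nonzero $\aleph_{\omega_1\cdot\omega}$-free group has a nonzero homomorphism to $\Z$. Such a group is then either infinite cyclic or decomposable. In that model the discrete ring $\Z[\sqrt{-1}]$, whose additive group is free, is not the endomorphism ring of any $\aleph_{\omega_1\cdot\omega}$-free group. So, granted the consistency of those large cardinals, the upper bound on $\theta$ in Theorems~\ref{A} and~\ref{B} cannot be raised in ZFC.
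\end{remark}

\begin{remark}
We have not proved Theorem~\ref{A} for all cotorsion-free rings. By Proposition~\ref{large} and Theorem~\ref{main}, $\theta$-free systems of type $0$ that weakly guess arbitrarily many colours would realize every such ring on a $\theta$-free module. Our proof of Theorem~\ref{BB} uses both factors of $\omega_1\times\omega$ and does not provide such systems. This restriction does not affect Theorem~\ref{B}.
\end{remark}

\end{document}
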